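# Rigorous Read-out of a Superfluid Gyroscope for Arbitrary Tilt Angles and Vortex States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the angular momentum of a trapped Bose-Einstein condensate can be recovered, with a guaranteed error, from the shape of the cloud after the trap is tilted. The result follows from the full three-dimensional Gross-Pitaevskii equation, for any tilt angle and any arrangement of vortices. At the energy of a few vortex lines the error is $O(N^{-2/5}\ln N)\,\hbar$ per atom. For small tilts we derive the precession law of the scissors mode with an error bound. We also find that, in a large oblate condensate, the vortex axis swings against the cloud instead of following it.

---

A superfluid spins about its symmetry axis by forming quantised vortices, and their angular momentum shifts its collective modes. This effect was first used to detect rotation through the radial quadrupole mode [1,2]. Following a proposal of Stringari [3], Hodby *et al.* [4] tilted the trap of a condensate containing one vortex and watched the plane of the scissors oscillation turn. They obtained $(1.07\pm0.18)\hbar$ per atom from the precession rate

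$$\Omega=\frac{\langle L_z\rangle}{2mN\langle x^2+z^2\rangle}.\tag{1}$$

Relations of this kind rest on sum rules saturated by two modes [5], or on perturbation theory about the Thomas-Fermi (TF) profile [6,7]. Both treat infinitesimal oscillations, and neither bounds the error. Real vortices are displaced, bent and moving. Even for a centred line, a simulation of the experiment gave 6.5 Hz where the hydrodynamic formula gave 7.4 Hz [8].

In this work we replace eqn. 1 by an exact identity that needs neither a small amplitude nor a stationary state. Its unmeasured part is controlled by a single energy, whose growth we bound. This gives the whole angular momentum vector with an error that vanishes, in units of $\hbar$, as the condensate grows. We then derive eqn. 1 from the nonlinear dynamics, and examine the suggestion, discussed in [4], that the vortex follows the axis of the cloud.

Related descriptions assume that the cloud remains an ellipsoid with a linear flow. They include Dyson's spinning gas [9], scaling solutions for condensates [10], and the diffused-vorticity theory of vortex arrays [11,12], which was tested in [13]. We use the same collective variables but keep the remainder. Separating a linear flow from the kinetic energy is familiar in nuclear physics [14], and matching a parabola to the second moments is used in nonlinear diffusion [15]. Our control of the remainder is a modulated-energy argument [16], of the type Serfaty used to obtain the Euler equation from many vortices in a uniform fluid [17]. To our knowledge, the bounds below are the first for an angular momentum measurement in a trapped condensate.

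Let the initial trap have frequencies $\omega_\perp$ and $\lambda\omega_\perp$, with $\lambda\ne1$ fixed, and TF chemical potential $\mu$. We take $1/\omega_\perp$, $2\mu/7$ and $(2\mu/7m\omega_\perp^2)^{1/2}$ as the units of time, energy per atom and length. One quantum of angular momentum per atom is then

$$\varepsilon=7\hbar\omega_\perp/2\mu\propto N^{-2/5},$$

and the Gross-Pitaevskii equation reads

$$i\varepsilon\,\partial_t\psi=\left[\tfrac12\mathbf p^2+\tfrac12\mathbf r\cdot W(t)\mathbf r+gn\right]\psi .\tag{2}$$

Here $\mathbf p=-i\varepsilon\nabla$, $n=|\psi|^2$, $\int n=1$, and $g$ depends only on $\lambda$. The symmetric matrix $W$ is piecewise smooth and equals $W_0=\mathrm{diag}(1,1,\lambda^2)$ for $t<0$. Finite-energy solutions exist for all times [18]. No constant below depends on $\varepsilon$ or on the state.

Define $I_{ij}=\langle r_ir_j\rangle$, $M_{ij}=\mathrm{Re}\langle r_ip_j\rangle$, $K_{ij}=\langle p_ip_j\rangle$ and $U=\frac g2\int n^2$. Equation 2 gives the tensor virial relations

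$$\dot I=M+M^T,\qquad \dot M=K+U\mathbb 1-IW,\tag{3}$$

and the energy $E=\frac12\mathrm{tr}(K+WI)+U$ obeys $\dot E=\frac12\mathrm{tr}\,\dot WI$.

The first step is to split off an ellipsoid. The best linear fit to the velocity field is $\mathbf u=\Gamma\mathbf r$, with $\Gamma=M^TI^{-1}$. The remaining kinetic tensor

$$\Pi_{ij}=(K-\Gamma I\Gamma^T)_{ij}=\mathrm{Re}\int[(p_i-u_i)\psi]^*\,(p_j-u_j)\psi$$

is a Gram matrix, so it is positive semidefinite.

For the density, put $s=\mathbf r\cdot I^{-1}\mathbf r$ and let $n_I=c\,(7-s)_+$ be normalised to one. This parabola also has second moments $I$, so $\int(7-s)(n-n_I)=0$. Writing $n_I=c(7-s)+c(s-7)_+$, we find

$$\int n^2-\int n_I^2=\int(n-n_I)^2+2c\int(s-7)_+\,n\ \ge0 .$$

Hence $D=U-U_0\ge0$, where $U_0=\frac g2\int n_I^2=1/(\lambda\sqrt{\det I})$. The constant in $U_0$ is fixed by the TF ground state, which has $I=W_0^{-1}$, $U=1$ and $E=5/2$. The energy is therefore $E=H+R$, with

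$$H=\tfrac12\mathrm{tr}(M^TI^{-1}M+WI)+U_0,\qquad R=\tfrac12\mathrm{tr}\,\Pi+D\ge0 .\tag{4}$$

Vortex cores, the edge of the cloud and sound all contribute to the residual energy $R$. The function $H$ is convex in $(I,M)$, and for $W=W_0$ its Hessian at the TF ground state is positive definite.

In these variables eqn. 3 becomes

$$\dot I=\Gamma I+I\Gamma^T,\qquad \dot\Gamma+\Gamma^2+W=\left[(U_0+D)\mathbb 1+\Pi\right]I^{-1}.\tag{5}$$

Dropping $\Pi$ and $D$ gives what we call the closed equations. Let $S=(\Gamma+\Gamma^T)/2$ be the strain rate. From eqn. 5 and $\dot U_0=-U_0\,\mathrm{tr}\,S$ we obtain

$$\dot H=\tfrac12\mathrm{tr}\,\dot WI+\mathrm{tr}(\Pi S)+D\,\mathrm{tr}\,S .$$

Subtracting this from $\dot E$ leaves $\dot R=-\mathrm{tr}(\Pi S)-D\,\mathrm{tr}\,S\le3\|S\|R$, so that

$$R(t)\le R(0)\exp\left(3\int_0^t\|S\|\,dt'\right).\tag{6}$$

This holds whatever the vortices do, including reconnection. It also holds for moments averaged over many runs with the same $N$, as destructive imaging requires. Indeed eqn. 3 is linear, $\Pi$ remains a Gram matrix, and averaging the density can only lower $\int n^2$.

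We can now read out the angular momentum. Let $\Lambda_{ij}=\epsilon_{ijk}L_k(0)$ be the initial value of $M-M^T$. By eqn. 3, $M=\tilde M+\Lambda/2$, where

$$\tilde M=\tfrac12\dot I+\tfrac12\int_0^t(WI-IW)\,dt' .$$

The matrices $\tilde\Gamma=\tilde M^TI^{-1}$ and

$$B=\ddot I+WI+IW-2\tilde\Gamma I\tilde\Gamma^T$$

involve only the known trap and the measured shape $I(t)$. Substituting $K=M^TI^{-1}M+\Pi$ into $\ddot I=\dot M+\dot M^T$ gives the exact identity

$$B=\tilde\Gamma\Lambda-\Lambda\tilde\Gamma^T+2U\mathbb 1+2\Pi+\tfrac12\Lambda^TI^{-1}\Lambda .\tag{7}$$

The first two terms on the right are the Coriolis force.

If $\mathbf L(0)=\ell\hat{\mathbf z}$, the $yz$ component is $B_{yz}=\ell\sigma+2\Pi_{yz}$, where $\sigma=\tilde\Gamma_{zx}$ is the measured shear rate. Since $|\Pi_{yz}|\le R$, any weight $h(t)$ with $\int h\sigma\,dt\neq0$ gives

$$\left|\,\ell-\frac{\int hB_{yz}\,dt}{\int h\sigma\,dt}\,\right|\le\frac{2\int|h|R\,dt}{\left|\int h\sigma\,dt\right|}.\tag{8}$$

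This is valid for every atom number, amplitude and trap sequence. In laboratory units the error per atom is of order $R/|\sigma|$. The estimate of $\ell$ uses neither $N$ nor the scattering length.

The direction of $\mathbf L$ need not be known either. Fix a sudden tilt by any angle $0<\theta\le\pi/2$ and any observation time $T>0$. Estimate $\Lambda$ by a least-squares fit of $\tilde\Gamma\Lambda-\Lambda\tilde\Gamma^T$ to $B$ over $[0,T]$, using traceless parts. Our main result is that, for small $\delta$, **every** initial state with $E\le5/2+\delta$ satisfies

$$|\mathbf L_{\rm fit}-\mathbf L(0)|\le C(\lambda,\theta,T)\,\delta .\tag{9}$$

To prove this, note that eqn. 4 gives $R(0)\le\delta$ and places $(I,M)$ initially within $O(\sqrt\delta)$ of $(W_0^{-1},0)$. In particular $\Lambda=O(\sqrt\delta)$. After the tilt, energy conservation bounds $H$, and hence $I$, $I^{-1}$ and $\Gamma$. Equation 6 then gives $R=O(\delta)$ on $[0,T]$. The last two terms of eqn. 7 are therefore $O(\delta)$, while $2U\mathbb 1$ has no traceless part.

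It remains to show that the fit is uniformly well conditioned. As $\delta\to0$, $\tilde\Gamma$ converges uniformly to the solution of the closed equations that starts from the TF ground state. This solution is $-t(W-W_0)+O(t^2)$. The eigenvalues $a_i$ of $W-W_0$ are $0$ and $\pm(\lambda^2-1)\sin\theta$, which are distinct. In its eigenbasis $[W-W_0,\Lambda]_{ij}=(a_i-a_j)\Lambda_{ij}$, a traceless matrix that vanishes only if $\Lambda=0$. The limiting normal matrix of the fit is thus positive definite, and eqn. 9 follows.

The energy alone would only give $\mathbf L=O(\sqrt\delta)$. The improvement to an error $O(\delta)$ is what resolves a single quantum, as the size of $\delta$ shows. Take the trial state $\psi\propto f\chi$, where $f=\min(n_{\rm TF}^{1/2},\,n_{\rm TF}/\varepsilon^{1/2})$. The factor $\chi(x,y)$ has modulus $\min(1,d/\varepsilon)$, with $d$ the distance to the nearest vortex, and winds once around each.

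The edge and each line cost $O(\varepsilon^2\ln\varepsilon^{-1})$ in kinetic energy. They change the norm and the other energies by $O(\varepsilon^2)$ each. A centred vortex, which minimises $E$ within its symmetry class, therefore has

$$\delta=O(\varepsilon^2\ln\varepsilon^{-1}).\tag{10}$$

For any state with an excess energy of this order, however its lines are arranged, eqn. 9 gives an error of $O(\varepsilon\ln\varepsilon^{-1})=O(N^{-2/5}\ln N)$ quanta per atom.

Next we derive the precession law for small tilts. Write $Z=(I,M)$. For small $w$, the minimum $Z_w$ of $H-wL_z$ is a cloud rotating rigidly at rate $w$, with

$$I_{xx}=I_{yy}=I_\perp=(1-w^2)^{-3/5},\qquad I_{zz}=\lambda^{-2}(1-w^2)^{2/5}.$$

Given a prepared state with axial angular momentum $\ell$, choose $w$ so that $\ell=2wI_\perp$. We make two assumptions about this state:

1. Its energy is at most $H(Z_w)+\delta$.
2. Its moments are symmetric under $z\to-z$, and constant in a frame turning about $z$ at some rate $|w_0|\le1/2$.

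The second covers centred vortices, steadily precessing lines and lattices with this mirror symmetry. It also covers any stationary, axially symmetric ensemble of runs.

After the tilt we use the axes of the new trap, with the old axis along $(\sin\theta,0,\cos\theta)$, and follow $q=\langle(x+iy)z\rangle$. If $|\ell|$ and $\theta$ are below a constant depending on $\lambda$, then for $\theta\ge\sqrt\delta$ and $0\le t\le1/\theta$,

$$\left|q-q_0e^{i\Omega t}\left(\cos\omega_{sc}t-\frac{i\Omega}{\omega_{sc}}\sin\omega_{sc}t\right)\right|\le C(\lambda)(1+t)\left[\delta+\theta\ell^2+\theta^3(1+t)\right].\tag{11}$$

Here $\omega_{sc}=\sqrt{1+\lambda^2}$, $q_0=(I_{zz}-I_\perp)\sin\theta\cos\theta$ and $\Omega=\ell/[2(I_\perp+I_{zz})]$, all evaluated at $Z_w$. This is the motion of a Foucault pendulum turning at the rate of eqn. 1.

For the proof put $X=Z-Z_w$, and let $G$ be $H-wL_z$ minus its minimum. For small $X$, $G$ is comparable to $|X|^2$. Equation 3 takes the form

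$$\dot X=\mathcal LX+\mathcal N(X)+O(R),\qquad \mathcal N(X)=O(|X|^2).\tag{12}$$

The closed equations conserve $G$, so $e^{t\mathcal L}$ preserves its positive Hessian and is bounded uniformly in $t$ and $w$. Reflection in $z$ splits $X$ into even and odd parts, $X_e$ and $X_o$. These are not mixed by $\mathcal L$, and $\mathcal N_o=O(|X_o||X_e|+|X_o|^3)$.

Before the tilt $G+R\le\delta$, so $X=O(\sqrt\delta)$. Also $X_o=0$ and $\dot X=w_0JX$, where $J$ generates rotations about $z$. Hence $(\mathcal L-w_0J)X=O(\delta)$, with $X$ in the even subspace on which $L_z=0$. At $w=0$ this subspace contains the $m=\pm2$ modes of frequency $\sqrt2$, and two $m=0$ modes whose squared frequencies have product $10\lambda^2$ [19]. Because $2|w_0|\le1<\sqrt2$, the operator $\mathcal L-w_0J$ has a bounded inverse there, and this persists for small $w$. Thus $X=O(\delta)$ before the tilt.

Just after the tilt, $X_o=O(\theta)$, $X_e=O(\theta^2)$ and $R\le\delta$. Conservation of $G+R$ keeps $X$, and hence $S$, of order $\theta$. Equation 6 gives $R=O(\delta)$ for $t\le1/\theta$. Integrating the even part of eqn. 12 gives $X_e=O(\theta^2(1+t))$. Integrating the odd part then gives

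$$X_o(t)=e^{t\mathcal L}X_o(0)+O\!\left(t\left[\delta+\theta^3(1+t)\right]\right).$$

With $\alpha=M_{xz}+iM_{yz}$ and $\beta=M_{zx}+iM_{zy}$, the linear odd equations are

$$\dot q=\alpha+\beta,\qquad\dot\alpha=iw\alpha-\lambda^2q,\qquad\dot\beta=iw\alpha-q .$$

Up to $O(\delta)$, they start from $q=q_0$ and $\alpha=-\beta=iwI_\perp\sin\theta$. Solutions $e^{i\nu t}$ satisfy

$$\nu^3-w\nu^2-(1+\lambda^2)\nu-(\lambda^2-1)w=0,$$

which is the cubic of [12] in the laboratory frame. Its roots are real, with $\nu_\pm=\pm\omega_{sc}+\Omega+O(w^2)$ and $\nu_0=O(w)$.

The initial data give $\dot q=0$ and $\ddot q=-\omega_{sc}^2q_0+O(\theta w^2)$. The amplitudes of the three roots in $q$ are therefore $\frac12q_0(1\mp\Omega/\omega_{sc})+O(\theta w^2)$ and $O(\theta w^2)$. Adding the three terms proves eqn. 11.

For $1\le t\le\delta^{-1/2}$, the choice $\theta=(\delta/t)^{1/3}$ makes the error relative to $q_0$ of order $(\delta t^2)^{2/3}+\ell^2t$. For a single vortex, with $\ell$ of order $\varepsilon$ and $\delta$ given by eqn. 10, the azimuth at the turning points is then $\Omega t$ with relative error $O((\varepsilon t\ln^2\varepsilon)^{1/3})$. The precession rate is thus established over any number of scissors periods much smaller than $1/(\varepsilon\ln^2\varepsilon)$.

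For an array, take the mirror-symmetric state that minimises $E-w_0L_z$, with $\varepsilon\ln\varepsilon^{-1}\ll w_0\ll1$. In the trial state use the rotating TF profile and a square lattice of cell area $\pi\varepsilon/w_0$, as in [20]. Its phase can be chosen so that $\varepsilon\nabla\arg\chi-w_0\hat{\mathbf z}\times\mathbf r$ is periodic and $O(\varepsilon/d)$. There are $N_v\sim w_0/\varepsilon$ lines, so $\delta=O(\varepsilon w_0\ln\varepsilon^{-1})$, and convexity gives $\ell\simeq2w_0$.

It follows that $\delta/\ell^2=O(\ln\varepsilon^{-1}/N_v)\to0$. Equation 11 then holds with vanishing relative error through any fixed number of **complete turns**. The condition $N_v\gg\ln\varepsilon^{-1}$ is the one that appears in [17].

Finally we turn to the direction of the vortex, which we define as that of $\boldsymbol\zeta=\nabla\times\mathbf u$. For a parabolic density, integration by parts gives $\boldsymbol\zeta=2\pi\varepsilon\int n^2\,d\mathbf l/\int n^2\,d^3r$, where the first integral runs along the line. Thus $\boldsymbol\zeta$ is a weighted mean tangent, and it remains meaningful if the line bends, as it does in [8].

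Put $A=\Gamma-\Gamma^T$, and define the deformation $F$ by $\dot F=\Gamma F$, $F(0)=\mathbb 1$. The antisymmetric part of eqn. 5 gives

$$\frac{d}{dt}(F^TAF)=F^T(\Pi I^{-1}-I^{-1}\Pi)F .$$

Over any fixed time, and at any amplitude, we therefore have Kelvin's theorem with an error bound:

$$\boldsymbol\zeta(t)=F\boldsymbol\zeta(0)/\det F+O(\delta).\tag{13}$$

For a single steady vortex $|\boldsymbol\zeta|\sim\varepsilon\gg\delta$, so as $\varepsilon\to0$ its axis is carried by $F$. In that limit $\Gamma$ is symmetric. To first order in $\theta$, eqn. 5 gives $\Gamma_{xz}=\dot I_{xz}/(I_\perp+I_{zz})$, with $I_{xz}=(I_{zz}-I_\perp)\theta\cos\omega_{sc}t$. The vortex angle is $\theta+\int_0^t\Gamma_{xz}\,dt'$, and so

$$\theta_{\rm cloud}=\theta\cos\omega_{sc}t,\qquad \theta_{\rm vortex}=\theta\left[1+\frac{\lambda^2-1}{\lambda^2+1}\,(1-\cos\omega_{sc}t)\right].\tag{14}$$

For arrays, the corresponding response is contained in the model of [12]. Equation 13 extends it to a single line.

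The vortex follows the cloud only in a very elongated trap. In an oblate trap it moves the opposite way. For the aspect ratio and $4.4^\circ$ tilt of [4], the limiting angles after half a period are $-4.4^\circ$ for the cloud and $+11^\circ$ for the vortex. This need not conflict with the alignment seen in [4], because those images were taken after expansion. Equation 13 also holds with the trap off, where the stretching of a flat cloud draws the line towards the new long axis.

These results have limits. They concern the Gross-Pitaevskii equation, and so omit Landau damping by a thermal cloud. The bounds are worst-case ones. At $\varepsilon\approx0.3$, as in [4], they are too loose to revise the measured value. For a single vortex, the proved range of eqn. 11 falls short of a quarter turn by logarithmic factors. The read-out of eqn. 9 does not share that restriction, since it needs only a fixed observation time.

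In conclusion, the shape of a tilted condensate determines its angular momentum vector at any tilt angle and for any vortex geometry, with an error proportional to the excess energy. At the energy of a few vortex lines this error is $O(N^{-2/5}\ln N)\,\hbar$ per atom. The same estimate proves the gyroscope law, eqn. 1, and shows that the vortex axis is carried by the flow and does not in general follow the axis of the cloud.

---

[1] F. Chevy, K. W. Madison and J. Dalibard, Phys. Rev. Lett. **85**, 2223 (2000).

[2] P. C. Haljan *et al.*, Phys. Rev. Lett. **86**, 2922 (2001).

[3] S. Stringari, Phys. Rev. Lett. **86**, 4725 (2001).

[4] E. Hodby, S. A. Hopkins, G. Hechenblaikner, N. L. Smith and C. J. Foot, cond-mat/0209634.

[5] F. Zambelli and S. Stringari, Phys. Rev. Lett. **81**, 1754 (1998).

[6] A. A. Svidzinsky and A. L. Fetter, Phys. Rev. A **58**, 3168 (1998).

[7] M. Guilleumas and R. Graham, cond-mat/0012294.

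[8] H. M. Nilsen, D. McPeake and J. F. McCann, cond-mat/0212290.

[9] F. J. Dyson, J. Math. Mech. **18**, 91 (1968).

[10] Y. Castin and R. Dum, Phys. Rev. Lett. **77**, 5315 (1996); M. Meister *et al.*, arXiv:1701.06789; D. C. Marinica *et al.*, arXiv:2609.13497.

[11] A. Sedrakian and I. Wasserman, Phys. Rev. A **63**, 063605 (2001).

[12] F. Chevy and S. Stringari, cond-mat/0305559.

[13] N. L. Smith, W. H. Heathcote, J. M. Krueger and C. J. Foot, cond-mat/0406475.

[14] G. Rosensteel, Ann. Phys. (N.Y.) **186**, 230 (1988).

[15] J. Dolbeault and G. Toscani, Kinet. Relat. Models **4**, 701 (2011).

[16] Y. Brenier, Commun. Partial Differ. Equ. **25**, 737 (2000).

[17] S. Serfaty, arXiv:1507.03821.

[18] R. Carles, Commun. Math. Sci. **9**, 937 (2011).

[19] S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996).

[20] M. Correggi and J. Yngvason, J. Phys. A **41**, 445002 (2008).
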